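\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\def\IE{{\mathbb E}}
\def\IP{{\mathbb P}}
\def\IR{{\mathbb R}}
\def\IZ{{\mathbb Z}}
\def\cC{{\cal C}}
\def\cF{{\cal F}}
\def\cJ{{\cal J}}
\def\cK{{\cal K}}
\def\wt{\widetilde}
\def\lr{\leftrightarrow}
\def\capa{{\rm cap}}
\def\ve{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\bf CRITICAL LEVEL AND CRITICAL EXPONENTS FOR THE\\ GAUSSIAN FREE FIELD ON GRAPHS WITH LONG EDGES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study level-set percolation of the discrete Gaussian free field on transient graphs of bounded degree whose branch points are joined by paths of growing length. For a class of such graphs we show that the critical level is exactly $h_*=-\zeta(1/2)/\sqrt{2\pi}$. When the lengths grow fast enough, we compare the probability of every increasing event at level $h$ with its probability for the cable system at level $h-h_*$. It follows that the transition is continuous and has the critical exponents of the cable system. This proves the conjectured universality of the two models on explicit subdivisions of $\IZ^3$ with polynomial volume growth. The lattice $\IZ^d$ itself is not covered.
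\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

This article is concerned with the relation between two percolation models attached to the Gaussian free field on a transient graph. In the discrete model one keeps the vertices where the field is at least $h$. In the model introduced by Lupu \cite{Lupu}, one first extends the field continuously to the cable system. The second model is to a large extent solvable. Under a mild condition its critical level is $0$, and the percolation probability, the critical two-point function and the law of the capacity of a cluster are explicit, see \cite{Lupu}, \cite{DingWirth}, \cite{DPR22}, \cite{DPR23}.

Much less is known about the discrete model. Its critical level $h_*$ is positive on regular trees \cite{Szni16}, on the transient trees considered by Ab\"acherli and Sznitman in Section 4 of \cite{AS}, on super-critical Galton-Watson trees \cite{DGP}, and on $\IZ^d$, $d\ge3$ \cite{DPR18}. On $\IZ^d$ the transition is also sharp \cite{DGRS}. On regular trees $h_*$ is characterized through an eigenvalue \cite{Szni16}, and the critical behavior is of mean-field type \cite{CL}. The two models are expected to have the same critical exponents, see \cite{DPR23}, \cite{CDPR}, in agreement with the predictions of \cite{Wein} for strongly correlated percolation. However, on $\IZ^3$ even the absence of an infinite cluster at $h_*$ is open, and the recent proofs of this fact for Bernoulli percolation, see \cite{KN}, \cite{WY}, rely on independence. Here we compute $h_*$ and establish the equality of the exponents on a class of graphs with bounded degree and unit weights. To our knowledge, this class gives the first graphs of polynomial growth where either is known for the discrete model.

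\medskip
We turn to precise statements. Let $(V,E)$ be an infinite connected graph, and attach an integer $\ell_e\ge1$ to each edge. Let $G$ be the graph obtained by replacing each $e\in E$ by a path of $\ell_e$ edges. We give unit weight to the edges of $G$ and assume that $G$ is transient. The Gaussian free field $\varphi$ on $G$ has law $\IP$. It is centered, and its covariance is
\begin{equation}\label{0.1}
g(x,y)=\frac1{\deg(y)}\,E_x\Big[\sum_{k\ge0}1\{X_k=y\}\Big],
\end{equation}
where $X$ is the simple random walk on $G$. We call $e\in E$ {\it open} if $\varphi\ge h$ at all $\ell_e+1$ vertices of its path, and write $P_h$ for the resulting law on $\{0,1\}^E$. Two points of $V$ are in the same component of $\{\varphi\ge h\}$ exactly when they are joined by open edges. If we require instead that the field on the cable system be at least $h$ along the whole path, we obtain a law $\wt P_h$. We fix $x_0\in V$, denote by $\cC\subseteq V$ its open cluster, and set
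\begin{equation}\label{0.2}
\theta(h)=P_h[|\cC|=\infty],\qquad h_*=\inf\{h\in\IR;\ \theta(h)=0\}.
\end{equation}

For $x\in V$ let $\ell_x=\min_{e\ni x}\ell_e$. We assume throughout that for some $D\ge2$,
\begin{equation}\label{0.3}
\deg(x)\le D,\quad \max_{e\ni x}\ell_e\le D\ell_x,\quad g(x,x)\le D\ell_x,\quad\mbox{for all $x\in V$}.
\end{equation}
The next condition says that the edges are long:
\begin{equation}\label{0.4}
\sum_{x\in V}\exp(-\ell_x^{\,\delta})<\infty,\quad\mbox{for all $\delta>0$}.
\end{equation}
We also use the following condition from \cite{DPR22}, under which the critical level of the cable system is $0$:
\begin{equation}\label{0.5}
\mbox{every infinite connected subset of $V$ has infinite capacity}.
\end{equation}
Our first result, Theorem \ref{theo4.1}, is that (\ref{0.4}) and (\ref{0.5}) imply
\begin{equation}\label{0.6}
h_*=\rho,\quad\mbox{where}\quad \rho=-\frac{\zeta(1/2)}{\sqrt{2\pi}}=0.5825\ldots
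\end{equation}
and $\zeta$ is the Riemann zeta function.

The critical behavior depends on how fast the lengths grow. Our condition is that for some $\beta\in(0,\frac12)$ and some function $f$ on $V$ tending to $0$ at infinity,
\begin{equation}\label{0.7}
f_x\ge\ell_x^{-\beta}\mbox{ for all $x\in V$},\quad\mbox{and}\quad \|f\|^2:=\sum_{e=\{x,y\}\in E}\frac{(f_x-f_y)^2}{\ell_e}<\infty .
\end{equation}
Our main result is Theorem \ref{theo4.2}. It states that under (\ref{0.4}) and (\ref{0.7}), for $h$ in a compact interval and for {\it every} increasing event $A$,
\begin{equation}\label{0.8}
\Big|\sqrt{-\log P_h[A]}-\sqrt{-\log \wt P_{h-\rho}[A]}\,\Big|\le c,
\end{equation}
with $c$ independent of $A$ and $h$. In particular the two probabilities vanish together, and their logarithms are equivalent when they tend to $0$. Thus any exponent that describes the decay of probabilities of increasing events, at or near criticality, is the same in both models. When (\ref{0.5}) also holds, we deduce in Corollary \ref{cor4.3} that
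\begin{equation}\label{0.9}
\theta(h_*)=0,\qquad \theta(h_*-\ve)=\ve^{1+o(1)},\qquad P_{h_*}[\capa(\cC)\ge t]=t^{-\frac12+o(1)},
\end{equation}
as $\ve\downarrow0$ and $t\to\infty$, and we identify the critical two-point function.

All these conditions hold when $V=\IZ^3$ and the edges at distance $r$ from the origin have length $\lceil r^\gamma\rceil$, with $\frac12<\gamma<1$. The graph $G$ then has polynomial growth, and the box $B_r$ of radius $r$ in $\IZ^3$ has capacity of order $r^\nu$, where $\nu=1-\gamma$. We show in Theorem \ref{theo5.1} that
\begin{equation}\label{0.10}
P_{h_*}[0\lr\partial B_r]=r^{-\frac\nu2+o(1)},
\end{equation}
and that at level $h_*+\ve$ this decay persists up to the length $\ve^{-2/\nu+o(1)}$, after which it becomes stretched exponential. The exponent $2/\nu$ is the one predicted in \cite{Wein}. Our graphs are inhomogeneous, and the results do not settle continuity or universality on $\IZ^d$, see Remark \ref{rem5.2}.

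\medskip
Let us comment on the proofs. The number $\rho$ is the limiting mean overshoot of the Gaussian random walk. It is a classical idea in sequential analysis, due to Chernoff \cite{Cher} and developed by Siegmund \cite{Sieg} and Siegmund and Yuh \cite{SY}, that this walk sees a barrier at $0$ much as Brownian motion sees a barrier at $-\rho$. This suggests (\ref{0.6}), but two difficulties arise. First, an error of constant size in the level destroys the critical behavior, so we need a version of this approximation with a small and uniform error. Second, the approximation is false when an endpoint of the edge has a value close to $h$. We deal with such values one vertex at a time, in the spirit of the local comparisons of Aizenman and Grimmett \cite{AG}. After integration over $\varphi_x$, their effect is smaller than that of a change of level by $\ell_x^{-\beta}$ at $x$. Condition (\ref{0.7}) puts the resulting change of level in the Cameron-Martin space, which leads to (\ref{0.8}).

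\medskip
Section 1 sets up a family of bond percolation models and states the results that we quote. Section 2 contains the estimate on Gaussian bridges. The comparison with the cable system, Theorem \ref{theo3.2}, is proved in Section 3. In Section 4 we derive (\ref{0.6}), (\ref{0.8}) and (\ref{0.9}), and Section 5 treats the subdivisions of $\IZ^3$.

We fix $H>0$ and consider levels $|h|\le H$. Constants $c,c',\dots$ are positive and may change from place to place. In Sections 1 to 3 they depend only on $D$, $H$ and the exponents $\beta,\delta$, except in (\ref{1.10}). There and in Sections 4 and 5 they may also depend on the graph, on $x_0$ and on $f$.

\section{Some preliminaries}

In this section we view both models as bond percolation on $(V,E)$ in a Gaussian environment. We then recall what we need about the cable system and about overshoots.

The restriction of $\varphi$ to $V$ is the Gaussian free field of the network $(V,E)$ with conductances $1/\ell_e$. Capacities refer to this network, see \cite{LP} for background. Given $(\varphi_y)_{y\in V\setminus\{x\}}$, the variable $\varphi_x$ is Gaussian with variance $\sigma_x^2=(\sum_{e\ni x}1/\ell_e)^{-1}$. Its mean is the average of the values at the neighbors $y$ of $x$, with weights $\sigma_x^2/\ell_{\{x,y\}}$. By (\ref{0.3}),
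\begin{equation}\label{1.1}
\ell_x/D\le\sigma^2_x\le\ell_x,\quad\mbox{and these weights are at least $D^{-2}$}.
\end{equation}

Given $(\varphi_x)_{x\in V}$, the values of $\varphi$ along the paths form independent bridges of the random walk with standard normal increments. For $a,b\in\IR$, let $q_\ell(a,b)$ be the probability that such a bridge from $a$ to $b$ in $\ell$ steps takes a negative value. It is symmetric, non-increasing in $a$ and $b$, and equals $1$ if $a<0$ or $b<0$. On the cable system these bridges are interpolated to Brownian bridges of duration $\ell$, so
\begin{equation}\label{1.2}
q_\ell(a,b)\le e^{-2ab/\ell},\quad\mbox{for $a,b\ge0$}.
\end{equation}
Write $a_x=\varphi_x-h$. Given the field on $V$, the edges $e=\{x,y\}$ are independently open under $P_h$, with probability
\begin{equation}\label{1.3}
1-q_{\ell_e}(a_x,a_y).
\end{equation}
For $u:V\to\IR$ we define $\wt P_u$ in the same way, with the probabilities
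\begin{equation}\label{1.4}
1-\exp\{-2(\varphi_x-u_x)_+(\varphi_y-u_y)_+/\ell_e\}.
\end{equation}
For constant $u$ this is the law defined in the Introduction.

More generally, a {\it rule} is a family of $[0,1]$-valued functions $p_e(a_x,a_y)$, $e=\{x,y\}\in E$, non-decreasing in both variables, such that $p_e\ge1-e^{-2/D}$ when $a_x\ge2\sqrt{\ell_x}$ and $a_y\ge2\sqrt{\ell_y}$. We declare $e$ open if $U_e>1-p_e(a_x,a_y)$, where the $U_e$ are independent uniform variables on $[0,1]$, independent of $\varphi$. A {\it profile} at $x$ is a non-decreasing function $W_x:\IR\to[0,\infty)$ with $W_x(a)\ge a-1$ for $a\ge2\sqrt{\ell_x}$. By (\ref{0.3}), any family of profiles defines a rule through
\begin{equation}\label{1.5}
p_e(a_x,a_y)=1-\exp\{-2W_x(a_x)W_y(a_y)/\ell_e\}.
\end{equation}
By (\ref{1.2}), the probabilities (\ref{1.3}) also form a rule. Since $g\ge0$, the variables $\varphi_x$ and $U_e$ are positively associated \cite{Pitt}. We refer to this as the FKG inequality.

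An event is {\it local} if it depends on finitely many edges. For an increasing event $A\subseteq\{0,1\}^E$ and a finite set $F\subseteq E$, let $A^F$ be the event that $A$ occurs once all edges of $F$ are made open. It is increasing and does not depend on the edges of $F$.

\begin{lemma}\label{lem1.1}
If $Q$ is the law associated with a rule, and $A$ is local and increasing, then
\begin{equation}\label{1.6}
Q[A]\le Q[A^F]\le c^{|F|}\,Q[A].
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{1.1}), $g(x,x)\ge\ell_x/D$, so that $\IP[a_x\ge2\sqrt{\ell_x}]\ge c'$. By the FKG inequality each edge is open with probability at least $c''$. A second application gives $Q[A]\ge Q[A^F,\mbox{ all edges of $F$ are open}]\ge (c'')^{|F|}Q[A^F]$.
\end{proof}

\begin{remark}\label{rem1.2}\rm
If $Q[A]\le cQ'[A]$ for all local increasing $A$, then the same holds for all increasing Borel sets. Indeed, closed increasing sets are decreasing limits of local ones, and the upward closure of a compact set is compact, so one concludes by inner regularity. The inequalities (\ref{1.6}) extend in the same way. \hfill$\square$
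\end{remark}

We now state the results on the cable system. By Proposition 5.2 of \cite{Lupu}, for $x\ne y$ in $V$,
\begin{equation}\label{1.7}
\wt P_0[x\lr y]=\frac1\pi\arcsin\bar g(x,y),\quad\mbox{where }\ \bar g(x,y)=\frac{g(x,y)}{\sqrt{g(x,x)g(y,y)}}.
\end{equation}
The next two facts hold under (\ref{0.5}), see \cite{DPR22} and \cite{DPR23}. For $\ve\ge0$,
\begin{equation}\label{1.8}
\wt P_{\ve}[|\cC|=\infty]=0,\qquad \wt P_{-\ve}[|\cC|=\infty]=\IP[|\varphi_{x_0}|\le\ve].
\end{equation}
Moreover, let $\cK$ be the cluster of $x_0$ above level $\ve\ge0$ in the cable system, and let $g_0=g(x_0,x_0)$. On the event $\{\cK\neq\emptyset\}$, the capacity of $\cK$ has density
\begin{equation}\label{1.9}
\frac{e^{-\ve^2t/2}}{2\pi t\sqrt{g_0t-1}}\,,\qquad t>1/g_0 .
\end{equation}
When $\cK\ne\emptyset$, it contains $\cC$ and is contained in the union of the edges meeting $\cC$. From a neighbor of $\cC$, the walk on the network enters $\cC$ in one step with probability at least $D^{-2}$. Hence $\capa(\cC)\le\capa(\cK)\le D^2\capa(\cC)$, and (\ref{1.9}) gives, for $t\ge2/g_0$,
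\begin{equation}\label{1.10}
c\,t^{-1/2}e^{-D^2\ve^2t}\le\wt P_\ve[\capa(\cC)\ge t]\le c'\,t^{-1/2}e^{-\ve^2t/2}.
\end{equation}

Finally, let $(S_j)_{j\ge0}$ be the random walk with standard normal increments. We write $\mathbf P_y$ and $\mathbf E_y$ when it starts at $y\ge0$, and set $\tau=\inf\{j\ge1;\ S_j<0\}$. Then $\mathbf E_y[-S_\tau]\to\rho$ as $y\to\infty$, see \cite{Sieg}, \cite{CP}. The ladder heights of the walk have a density and exponential moments, so the convergence is exponentially fast by Stone's renewal theorem \cite{Stone}. Thus there is $c_0\in(0,1]$ such that
\begin{equation}\label{1.11}
|\mathbf E_y[S_\tau+\rho]|\le c\,e^{-c_0y},\quad\mbox{for all $y\ge0$}.
\end{equation}

\section{An estimate for Gaussian bridges}

In this section we show that $q_\ell(a,b)$ is close to $\exp\{-2(a+\rho)(b+\rho)/\ell\}$. This approximation goes back to \cite{SY}. What we need is an error bound that is uniform in $a$ and $b$, including when they have very different sizes. We fix $\delta\in(0,\frac1{32})$.

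\begin{proposition}\label{prop2.1}
Let $\ell\ge c$ and $L=\ell^\delta$. If $L^3\le b\le a$ and $ab\le\ell L$, then
\begin{equation}\label{2.1}
\Big|\log q_\ell(a,b)+\frac{2(a+\rho)(b+\rho)}\ell\Big|\le c'L^4\,\frac a{b\,\ell}\,.
\end{equation}
\end{proposition}

\begin{proof}
Let $\psi_n$ be the centered Gaussian density with variance $n$. We set
\[
\bar a=a+\rho,\quad\bar b=b+\rho,\quad\mu=(\bar a+\bar b)/\ell,\quad\Psi=\psi_\ell(\bar a+\bar b),\quad Z=S_\tau+\rho .
\]
Note that $b^2\le\ell L$ and $\mu\le4a/\ell\le4L^{-2}$. We may thus assume that $\mu\le c_0/2$.

We begin with a reflection in the point $-\rho$. The density of $S_\ell$ at $b$ on the event $\{\tau<\ell\}$ is
\[
q_\ell(a,b)\,\psi_\ell(b-a)=\mathbf E_a[\psi_{\ell-\tau}(\bar b-Z),\,\tau<\ell].
\]
The density of $S_\ell$ at the reflected point $-b-2\rho$ is
\[
\Psi=\mathbf E_a[\psi_{\ell-\tau}(\bar b+Z),\,\tau<\ell]+R,\quad\mbox{with }R=\mathbf E_a[\psi_1(\bar b+\rho+S_{\ell-1}),\,\tau\ge\ell].
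\]
Writing $\Delta_n(z)=\psi_n(\bar b-z)-\psi_n(\bar b+z)$, we obtain
\begin{equation}\label{2.2}
q_\ell(a,b)\,\psi_\ell(b-a)-\Psi=\mathbf E_a[\Delta_{\ell-\tau}(Z),\,\tau<\ell]-R .
\end{equation}
Now $\Psi/\psi_\ell(b-a)=e^{-2\bar a\bar b/\ell}$, and $L^4a/(b\ell)\le L^5/b^2\le1/L$. So (\ref{2.1}) will follow once we show that
\begin{equation}\label{2.3}
\mbox{the right-hand side of (\ref{2.2}) has absolute value at most }cL^4\frac a{b\,\ell}\,\Psi .
\end{equation}

All error terms will be expressed through
\[
m_j=\mathbf E_a[e^{-c_0S_j},\,\tau>j],\qquad G_j=\mathbf E_a[Z,\,\tau>j].
\]
The Markov property, the Gaussian tail of one increment and (\ref{1.11}) give
\begin{equation}\label{2.4}
\begin{aligned}
&\mathbf E_a[1+|Z|^3,\,\tau=j]\le c\,m_{j-1},&&|G_j|\le c\,m_j,\\
&\mathbf E_a[1+|Z|,\,|Z|>L,\,\tau=j]\le c\,e^{-L^2/2}m_{j-1},\qquad&&R\le c\,e^{-b^2/2}m_{\ell-1}.
\end{aligned}
\end{equation}
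For $1\le j<\ell$ and $y\ge0$ we have $\psi_j(a-y)\le e^{-a^2/(2\ell)+\mu y}$. Together with $m_0=e^{-c_0a}$, this yields the rough bound
\begin{equation}\label{2.5}
m_j\le c\,e^{-a^2/(2\ell)},\quad\mbox{for $0\le j<\ell$}.
\end{equation}

We also need a finer bound. On $\{\tau>j\}$ the density of $S_j$ at $y\ge0$ is $(1-q_j(a,y))\psi_j(a-y)$. A Brownian bridge of duration $1$ with non-negative endpoints goes below $-\sqrt L$ with probability at most $e^{-2L}$, and $\ell e^{-2L}\le\frac12$. Hence $1-q_j(a,y)$ is at most twice the probability that a Brownian bridge of duration $j$ from $a$ to $y$ stays above $-\sqrt L$. Therefore
\[
1-q_j(a,y)\le4(a+\sqrt L)(y+\sqrt L)/j\le cL\,a(1+y)/j .
\]
Next, when $j,n\ge1$ and $j+n=\ell-1$,
\[
\psi_j(a-y)\,\psi_n(\bar b)\le\sqrt{\frac\ell{jn}}\ \psi_{\ell-1}(a-y+\bar b)\le c\sqrt{\frac\ell{jn}}\ \Psi\,e^{\mu(y+\rho)} .
\]
Integrating against $e^{-c_0y}dy$, we find that for such $j,n$,
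\begin{equation}\label{2.6}
m_j\,\psi_n(\bar b)\le cL\,a\,\ell^{1/2}j^{-3/2}n^{-1/2}\,\Psi .
\end{equation}
In the same way $\psi_{\ell-1}(\bar b)\le c\Psi e^{\mu\bar a}$, so that
\begin{equation}\label{2.7}
m_0\,\psi_{\ell-1}(\bar b)\le c\,e^{-c_0a/2}\,\Psi .
\end{equation}

We call a term {\it negligible} if its absolute value is at most $c\,\ell^2e^{-L^2/8}e^{-a^2/(2\ell)}$. Since $(\bar a+\bar b)^2-a^2\le8ab\le8\ell L$, a negligible term is at most $\Psi/\ell$ for large $\ell$, which is enough for (\ref{2.3}). Set
\[
n_0=\lfloor b^2/L^2\rfloor\in[L^4-1,\ell/2],\qquad d_n=2\bar b\,\psi_n(\bar b)/n\ \ (\le c).
\]
By (\ref{2.4}) and (\ref{2.5}), $R$ is negligible. So is the contribution of $\{|Z|>L\}$ to the expectation in (\ref{2.2}), and also to the same expectation with $d_{\ell-\tau}Z$ in place of $\Delta_{\ell-\tau}(Z)$. If $|z|\le L$ and $n<n_0$, then $|\Delta_n(z)|\le e^{-L^2/8}$, so the contribution of $\{|Z|\le L,\ \ell-\tau<n_0\}$ is negligible as well.

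If $n\ge n_0$, then $\bar b^2/n\le cL^2$ and $\bar bL/n\le c$. Taylor's formula in $z$ and differentiation in $n$ then give, for $|z|\le L$,
\begin{equation}\label{2.8}
|\Delta_n(z)-d_nz|\le c\,|z|^3\,\frac{L^2b}{n^2}\,\psi_n(\bar b),\qquad |d_n-d_{n+1}|\le c\,\frac{L^2b}{n^2}\,\psi_n(\bar b).
\end{equation}
The terms linear in $Z$ are handled by a summation by parts. With $J=\ell-n_0$,
\[
\sum_{j=1}^Jd_{\ell-j}\,\mathbf E_a[Z,\tau=j]=d_{\ell-1}G_0-d_{n_0}G_J+\sum_{j=1}^{J-1}(d_{\ell-j-1}-d_{\ell-j})\,G_j .
\]
The term $d_{n_0}G_J$ is negligible, because $d_{n_0}\le c\,\ell e^{-L^2/2}$. By (\ref{2.4}) and (\ref{2.8}), up to negligible terms, the absolute value of the right-hand side of (\ref{2.2}) is thus at most
\[
c\,d_{\ell-1}m_0+cL^2b\sum_{\substack{j+n=\ell-1\\ j\ge0,\ n\ge n_0}}n^{-2}\,m_j\,\psi_n(\bar b).
\]
By (\ref{2.7}) and $b\le a$, the first term and the term $j=0$ are at most $c\Psi/\ell$. By (\ref{2.6}), distinguishing $n\le\ell/2$ and $n>\ell/2$, the remaining terms add up to at most
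\[
cL^3ab\,\big(\ell^{-1}n_0^{-3/2}+\ell^{-2}\big)\Psi\le cL^3\frac a{b\,\ell}\Big(\frac{L^3}b+\frac{b^2}\ell\Big)\Psi\le cL^4\frac a{b\,\ell}\,\Psi .
\]
This proves (\ref{2.3}).
\end{proof}

The error in (\ref{2.1}) can be attributed to the endpoint with the smaller value. This allows us to bound (\ref{1.3}) by rules of the product form (\ref{1.5}). For $x\in V$ we set $k_x=\ell_x^{5\delta}$ and define the profiles
\begin{equation}\label{2.9}
\begin{aligned}
W^-_x(a)&=(a+\rho-k_x/a)\,1\{a\ge k_x\},\\
W^+_x(a)&=(\hat a+\rho+k_x/\hat a)\,1\{a\ge0\},\quad\mbox{where }\hat a=\max(a,k_x).
\end{aligned}
\end{equation}
We write $p^\pm_e$ for the corresponding rules.

\begin{corollary}\label{cor2.2}
If $e=\{x,y\}$ and $\ell_e\ge c$, then for all $a,b\in\IR$,
\begin{equation}\label{2.10}
p^-_e(a,b)-e^{-\ell_e^\delta}\le1-q_{\ell_e}(a,b)\le p^+_e(a,b)+e^{-\ell_e^\delta}.
\end{equation}
\end{corollary}

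\begin{proof}
Let $\ell=\ell_e$ and $L=\ell^\delta$. By (\ref{0.3}), $k_x$ and $k_y$ are at least $(\ell/D)^{5\delta}$. For large $\ell$ they exceed both $L^3$ and $c'L^4$, with $c'$ as in (\ref{2.1}).

Suppose first that $a\ge k_x$, $b\ge k_y$, and by symmetry that $b\le a$. Then
\[
W^-_x(a)W^-_y(b)\le(a+\rho)(b+\rho)-k_y\frac ab,\qquad W^+_x(a)W^+_y(b)\ge(a+\rho)(b+\rho)+k_y\frac ab .
\]
If $ab\le\ell L$, then (\ref{2.10}) follows from (\ref{2.1}). If $ab>\ell L$, then $q_\ell(a,b)$ and $1-p^+_e(a,b)$ are both at most $e^{-2L}$, by (\ref{1.2}), and (\ref{2.10}) holds again.

In the remaining cases $p^-_e(a,b)=0$, so only the upper bound is at stake. It is trivial if $a<0$ or $b<0$. Otherwise we replace $a$ and $b$ by $\max(a,k_x)$ and $\max(b,k_y)$. This leaves $p_e^+$ unchanged and does not decrease $1-q_\ell$, so we are back in the first case.
\end{proof}

\section{Comparison with the cable system}

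The profiles (\ref{2.9}) differ from $(a+\rho)_+$ by a large amount when $a$ is small, so they cannot be compared pointwise with the cable system at a nearby level. The main step of this section, Lemma \ref{lem3.1}, makes this comparison after integration over the value at one vertex. We fix $\beta\in(0,\frac12)$ and set
\begin{equation}\label{3.1}
\delta=\tfrac1{16}\big(\tfrac12-\beta\big),\qquad\eta_x=\ell_x^{-\beta},\qquad\kappa_x=\exp(-\ell_x^{\,\delta}),\qquad T^\pm_x(a)=(a+\rho\pm\eta_x)_+ .
\end{equation}
The profiles $T^\pm_x$, $x\in V$, give rise to the laws $\wt P_{h-\rho\mp\eta}$, see (\ref{1.4}).

\begin{lemma}\label{lem3.1}
Let $x\in V$, and choose at each $y\ne x$ a profile $W_y\in\{W^\pm_y,T^\pm_y\}$. Let $(W,W')$ be either $(W^+_x,T^+_x)$ or $(T^-_x,W^-_x)$, and let $Q$ and $Q'$ be the laws obtained by using $W$, respectively $W'$, at $x$. Then for every local increasing event $A$,
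\begin{equation}\label{3.2}
Q[A]\le(1+c\,\kappa_x)\,Q'[A].
\end{equation}
\end{lemma}

\begin{proof}
Let $e_i=\{x,y_i\}$ be the edges at $x$, and let $A^x=A^F$, with $F$ the set of these edges. The event $A^x$ is measurable for the $\sigma$-algebra $\cF$ generated by $(\varphi_y)_{y\in V\setminus\{x\}}$ and $(U_e)_{e\notin F}$. It is the same event for both rules. By Lemma \ref{lem1.1} it suffices to prove that
\begin{equation}\label{3.3}
Q[A]-Q'[A]\le c\,\kappa_x\,Q[A^x].
\end{equation}
This is clear when $\ell:=\ell_x$ is bounded, so we assume that $\ell$ is large. We write
\[
L=\ell^\delta,\quad k=k_x=L^5,\quad M=L\sqrt\ell,\quad s=\sqrt\ell/L,\quad\eta=\eta_x=k^3/s,\quad t=2k/\eta=2s/k^2 .
\]
Since $\delta<\frac1{32}$, we have $k\le t$, and $t/s$ is small. By (\ref{2.9}) and (\ref{3.1}), there is $v_0\in[0,1]$ (equal to $\rho+\eta/2$ or to $\rho-\eta$) such that
\begin{equation}\label{3.4}
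\left\{\begin{array}{rl}
{\rm i)}&W(a)\le a+v_0\ \mbox{ and }\ W'(a)\ge a+v_0+\eta/2,\ \mbox{ for $a\ge t$},\\[1ex]
{\rm ii)}&W=0\mbox{ on }(-\infty,-1],\ \mbox{ and }\ \int_{-1}^t(W-W')_+\,da\le ck^2,\\[1ex]
{\rm iii)}&W(a),\,W'(a)\le2s,\ \mbox{ for $a\le s$}.
\end{array}\right.
\end{equation}
For ii) we used that $W\le k+2$ on $[-1,k]$ and $W-W'\le k/a$ on $[k,t]$.

We now condition on $\cF$. Set $b_i=\varphi_{y_i}-h$ and $\lambda_i=2W_{y_i}(b_i)/\ell_{e_i}$. The variable $a_x$ has a Gaussian density $w$ with variance $\sigma_x^2$, whose mean $m$ is the weighted average of the $b_i$. Let $\cJ$ be the family of sets $J$ such that $A$ occurs when, among the $e_i$, exactly those with $i\in J$ are open. For $v\ge0$, let $\Gamma(v)$ be the probability that $J\in\cJ$, when each $i$ belongs to $J$ independently with probability $1-e^{-\lambda_iv}$. The function $\Gamma$ is non-decreasing, and the difference of the conditional probabilities of $A$ for the two rules is
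\begin{equation}\label{3.5}
I=\int_\IR w(a)\,\big[\Gamma(W(a))-\Gamma(W'(a))\big]\,da\le1_{A^x}.
\end{equation}
We distinguish three cases.

The first is the event $N=\{\min_ib_i<-M\}$. By (\ref{0.3}), $g(y_i,y_i)\le D^2\ell$, so $\IP[N]\le c\,e^{-c'L^2}\le c\,\kappa_x$. As $N$ is decreasing and $A^x$ is increasing, the FKG inequality gives
\begin{equation}\label{3.6}
\IE[I,N]\le\IP[A^x\cap N]\le c\,\kappa_x\,Q[A^x].
\end{equation}

In the second case $\min_ib_i\ge-M$ and $\max_ib_i>3D^2M$. Then $m\ge2M$ by (\ref{1.1}). By (\ref{3.4}) i), only the values $a\le t$ can contribute positively to $I$, so
\begin{equation}\label{3.7}
I\le1_{A^x}\,e^{-M^2/(2\ell)}\le\kappa_x\,1_{A^x}.
\end{equation}

In the third case all $b_i$ lie in $[-M,3D^2M]$. We will show that $I\le0$. Since $sM=\ell$, the ratio $w(a)/w(0)$ is bounded above and below by constants for $a\in[-1,s]$. Also $W_{y_i}(b_i)\le cM$, so that $\lambda_is\le c$. If $\emptyset\in\cJ$, then $\Gamma=1$ and $I=0$. We thus assume that $\Gamma(0)=0$. Set
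\[
\Sigma=\sum_{J\in\cJ}\ \prod_{i\in J}\lambda_is .
\]
The family $\cJ$ is increasing and has at most $2^D$ members. Hence $\Gamma(s)\ge\prod_{i\in J}(1-e^{-\lambda_is})$ for each $J\in\cJ$, and $\Gamma(s)\ge c\Sigma$. By Russo's formula and a union bound, for $0\le v\le2s$,
\begin{equation}\label{3.8}
\Gamma'(v)\le\sum_i\lambda_i\sum_{J\in\cJ,\,J\ni i}\ \prod_{j\in J\setminus\{i\}}\lambda_jv\le\frac{c\,\Sigma}s\le\frac{c'\,\Gamma(s)}s .
\end{equation}
By (\ref{3.4}) ii), iii) and (\ref{3.8}), the values $a\le t$ contribute to $I$ at most
\begin{equation}\label{3.9}
c\,w(0)\,k^2\,\Gamma(s)/s .
\end{equation}
By (\ref{3.4}) i), the values $a>s$ give a non-positive contribution, and the values $a\in[t,s]$ contribute at most
\[
-c\,w(0)\int_t^s\big[\Gamma(a+v_0+\eta/2)-\Gamma(a+v_0)\big]da\le-c\,w(0)\,\frac\eta2\,\big[\Gamma(s)-\Gamma(t+2)\big].
\]
By (\ref{3.8}), $\Gamma(t+2)\le c\,\Gamma(s)(t+2)/s\le\Gamma(s)/2$. So this contribution is at most $-c\,w(0)\,k^3\,\Gamma(s)/s$. For large $\ell$ it outweighs (\ref{3.9}), and $I\le0$.

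Together with (\ref{3.6}) and (\ref{3.7}), this proves (\ref{3.3}).
\end{proof}

We can now compare the two models. Only the standing assumption (\ref{0.3}) is needed.

\begin{theorem}\label{theo3.2}
Let $\Lambda\subseteq V$ be finite, and set $\kappa(\Lambda)=\sum_{x\in\Lambda}\kappa_x$. For $|h|\le H$ and every increasing event $A$ that depends only on edges with both endpoints in $\Lambda$,
\begin{equation}\label{3.10}
e^{-c\kappa(\Lambda)}\,\wt P_{h-\rho+\eta}[A]\le P_h[A]\le e^{c\kappa(\Lambda)}\,\wt P_{h-\rho-\eta}[A].
\end{equation}
Under (\ref{0.4}), these inequalities hold for all increasing events, with $\kappa(V)<\infty$ in place of $\kappa(\Lambda)$.
\end{theorem}

\begin{proof}
Consider two rules $p$ and $p'$, with laws $Q$ and $Q'$, that differ only at one edge $e=\{x,y\}$ and satisfy $p_e\le p'_e+c\kappa_x$. Conditioning on the field and on the other edges, and using Lemma \ref{lem1.1}, we get
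\[
Q[A]-Q'[A]\le c\,\kappa_x\,Q'[A^{\{e\}}]\le c'\kappa_x\,Q'[A].
\]
By Corollary \ref{cor2.2}, this applies when we replace (\ref{1.3}) by $p^+_e$, and when we replace $p^-_e$ by (\ref{1.3}). For the short edges not covered by the corollary, $\kappa_x$ is bounded below and the hypothesis is trivial.

For the upper bound in (\ref{3.10}), we replace (\ref{1.3}) by $p^+_e$ at one edge of $\Lambda$ after the other. We then replace $W^+_x$ by $T^+_x$ at one vertex of $\Lambda$ after the other, using Lemma \ref{lem3.1}. The rules elsewhere do not affect $A$. Each vertex accounts for at most $D+1$ factors $1+c\kappa_x$, and the upper bound follows. For the lower bound we pass in the same way from $T^-$ to $W^-$, and then from $p^-$ to (\ref{1.3}). The last claim follows from Remark \ref{rem1.2}.
\end{proof}

\section{The critical level and the critical exponents}

We now draw the consequences of Theorem \ref{theo3.2}. To locate $h_*$ it is enough that $\eta_x$ tends to $0$. For the critical behavior we use (\ref{0.7}). Let $\wt h_*$ be defined as in (\ref{0.2}), with $\wt P_h$ in place of $P_h$.

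\begin{theorem}\label{theo4.1}
Under (\ref{0.4}), one has $h_*=\wt h_*+\rho$. If (\ref{0.5}) holds as well, then
\begin{equation}\label{4.1}
h_*=-\frac{\zeta(1/2)}{\sqrt{2\pi}}\,.
\end{equation}
\end{theorem}

\begin{proof}
Fix $h\in\IR$, $\ve\in(0,1)$ and $\beta=\frac14$, and let $A=\{|\cC|=\infty\}$. By (\ref{0.4}), the set $F$ of edges having an endpoint $x$ with $\eta_x>\ve$ is finite. The event $A^F$ only involves the other edges. By Theorem \ref{theo3.2} and Lemma \ref{lem1.1}, with constants depending on $h$ and $\ve$,
\begin{align*}
P_h[A]&\le c\,\wt P_{h-\rho-\eta}[A^F]\le c\,\wt P_{h-\rho-\ve}[A^F]\le c'\wt P_{h-\rho-\ve}[A],\\
\wt P_{h-\rho+\ve}[A]&\le\wt P_{h-\rho+\eta}[A^F]\le c\,\wt P_{h-\rho+\eta}[A]\le c'P_h[A].
\end{align*}
Since $h$ and $\ve$ are arbitrary, $h_*=\wt h_*+\rho$. Under (\ref{0.5}), $\wt h_*=0$ by (\ref{1.8}).
\end{proof}

The main result of the article is the following.

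\begin{theorem}\label{theo4.2}
Assume (\ref{0.4}) and (\ref{0.7}). For $|h|\le H$ and every increasing event $A$, the probabilities $P_h[A]$ and $\wt P_{h-\rho}[A]$ are both zero or both positive, and in the latter case
\begin{equation}\label{4.2}
\Big|\sqrt{-\log P_h[A]}-\sqrt{-\log\wt P_{h-\rho}[A]}\,\Big|\le c .
\end{equation}
\end{theorem}

\begin{proof}
We apply Theorem \ref{theo3.2} with $\beta$ from (\ref{0.7}). Since $f\ge\eta$,
\begin{equation}\label{4.3}
c\,\wt P_{h-\rho+f}[A]\le P_h[A]\le c'\,\wt P_{h-\rho-f}[A].
\end{equation}
The functions $(f-1/n)_+$ have finite support and converge to $f$ for $\|\cdot\|$. Hence $f$ belongs to the Cameron-Martin space of $(\varphi_x)_{x\in V}$. The law of $\varphi\pm f$ thus has a density $\exp\{\pm Y-\|f\|^2/2\}$ with respect to the law of $\varphi$, where $Y$ is a centered Gaussian variable with variance $\|f\|^2$. In particular, $\wt P_{h-\rho\mp f}$ and $\wt P_{h-\rho}$ have the same null sets.

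Let $e^{-I}=\wt P_{h-\rho}[A]$ and $e^{-I'}=\wt P_{h-\rho\mp f}[A]$. For $r>1$, H\"older's inequality gives
\[
I'\ge\Big(1-\frac1r\Big)I-\frac{r-1}2\,\|f\|^2 .
\]
When $2I>\|f\|^2$ we choose $r=\sqrt{2I}/\|f\|$, and obtain $\sqrt{I'}\ge\sqrt I-\|f\|/\sqrt2$. This inequality is trivial otherwise. The same argument applies with $I$ and $I'$ exchanged, so $|\sqrt I-\sqrt{I'}|\le\|f\|/\sqrt2$. The constants in (\ref{4.3}) change these square roots by a bounded amount, and (\ref{4.2}) follows.
\end{proof}

\begin{corollary}\label{cor4.3}
Assume (\ref{0.4}), (\ref{0.5}) and (\ref{0.7}). Then
\begin{equation}\label{4.4}
\theta(h_*)=0 .
\end{equation}
Moreover, for $0<\ve\le\frac12$, and for $x\ne y$ in $V$,
\begin{align}
\big|\log\theta(h_*-\ve)-\log\ve\big|&\le c\sqrt{\log(1/\ve)},\label{4.5}\\
\big|\log P_{h_*}[x\lr y]-\log\bar g(x,y)\big|&\le c\sqrt{\log(2/\bar g(x,y))},\label{4.6}
\end{align}
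and for $0\le\ve\le1$ and $t\ge c$,
\begin{equation}\label{4.7}
t^{-1/2}e^{-c'\sqrt{\log t}\,-c'\ve^2t}\le P_{h_*+\ve}[\capa(\cC)\ge t]\le t^{-1/2}e^{c'\sqrt{\log t}\,-\ve^2t/4}.
\end{equation}
\end{corollary}

\begin{proof}
By Theorem \ref{theo4.1}, $h_*=\rho$, and all the events involved are increasing. Claim (\ref{4.4}) follows from Theorem \ref{theo4.2} and (\ref{1.8}). If $I=-\log P_h[A]$ and $\wt I=-\log\wt P_{h-\rho}[A]$, then (\ref{4.2}) gives $|I-\wt I|\le c(1+\wt I^{\,1/2})$. We insert (\ref{1.8}), (\ref{1.7}) and (\ref{1.10}), and obtain (\ref{4.5}), (\ref{4.6}) and (\ref{4.7}). For (\ref{4.7}) we also use that $c\,\ve\sqrt t\le\ve^2t/4+c^2$.
\end{proof}

\section{Application to subdivisions of $\IZ^3$}

In this section we check our conditions on explicit graphs, and turn (\ref{4.7}) into a one-arm estimate. We write $|x|$ for the sup-norm, $B_r=\{x\in\IZ^3;\ |x|\le r\}$ and $\partial B_r=\{x\in\IZ^3;\ |x|=r\}$. For $\gamma\in(0,1)$, we take for $(V,E)$ the lattice $\IZ^3$, with $x_0=0$ and
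\begin{equation}\label{5.1}
\ell_e=\lceil\max(|x|,|y|)^\gamma\rceil,\quad\mbox{for $e=\{x,y\}$}.
\end{equation}
The graph $G$ has degree at most $6$. Its ball of radius $R$ around $0$ has a volume of order $R^{(3+\gamma)/(1+\gamma)}$. We set $\nu=1-\gamma$.

\begin{theorem}\label{theo5.1}
For every $\gamma\in(0,1)$, the graph $G$ is transient and $h_*=-\zeta(1/2)/\sqrt{2\pi}$. If $\gamma>\frac12$, the conclusions of Theorem \ref{theo4.2} and Corollary \ref{cor4.3} hold, and for $0\le\ve\le1$ and $r\ge c$,
\begin{equation}\label{5.2}
e^{-c'\sqrt{\log r}\,-c'\ve^2r^\nu}\le r^{\nu/2}\,P_{h_*+\ve}[0\lr\partial B_r]\le e^{c'\sqrt{\log r}\,-c''\ve^2r^\nu/\log r}.
\end{equation}
\end{theorem}

\begin{proof}
We first bound capacities from below. Let $g_{\IZ^3}$ be the Green function of $\IZ^3$ with unit weights. Let $\mu$ be a probability measure on a set $K\subseteq B_r$, $r\ge1$, and put
\[
{\cal E}(\mu)=\sum_{x,y}\mu(x)\,g_{\IZ^3}(x,y)\,\mu(y)\ge c/r .
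\]
The gradient of $g_{\IZ^3}\mu$ defines a unit flow from $K$ to infinity. The sum of its squares is ${\cal E}(\mu)$, and it is at most $c\,|z|^{-2}$ at points $z\notin B_{2r}$. By Thomson's principle for the resistances $\ell_e$,
\begin{equation}\label{5.3}
\frac1{\capa(K)}\le c\,r^\gamma{\cal E}(\mu)+c\sum_{j\ge2r}j^{\gamma-2}\le c'r^\gamma{\cal E}(\mu).
\end{equation}
Taking $K=\{x\}$, we see that $G$ is transient and that $g(x,x)\le c(1+|x|)^\gamma$. Since $\ell_x$ is of order $(1+|x|)^\gamma$, conditions (\ref{0.3}) and (\ref{0.4}) hold.

Suppose now that $K$ meets $\partial B_j$ for every integer $j\in[r/2,r]$. We choose one point of $K$ in each of these sets, and let $\mu$ be uniform on these points. Since $g_{\IZ^3}(x,y)\le c/(1+|x-y|)$, we have ${\cal E}(\mu)\le c\,(\log r)/r$. By (\ref{5.3}),
\begin{equation}\label{5.4}
\capa(K)\ge c\,r^\nu/\log r .
\end{equation}
This proves (\ref{0.5}), and the value of $h_*$ follows from Theorem \ref{theo4.1}.

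When $\gamma>\frac12$, we can choose $\beta<\frac12$ with $\gamma(1+2\beta)>1$. For large $c$, the function $f_x=c\,(1+|x|)^{-\gamma\beta}$ satisfies $f_x\ge\ell_x^{-\beta}$, and
\[
\|f\|^2\le c'\sum_{j\ge1}j^2\,j^{-\gamma}\,j^{-2\gamma\beta-2}<\infty .
\]
Thus (\ref{0.7}) holds, and Theorem \ref{theo4.2} and Corollary \ref{cor4.3} apply.

Finally, Dirichlet's principle, applied to the function that equals $1$ on $B_r$ and decreases linearly in $|x|$ to $0$ on $\partial B_{2r}$, gives $\capa(B_r)\le c\,r^\nu$. Together with (\ref{5.4}), this shows that
\[
\{\capa(\cC)\ge c\,r^\nu\}\subseteq\{0\lr\partial B_r\}\subseteq\{\capa(\cC)\ge c'r^\nu/\log r\},
\]
for suitable constants. The claim (\ref{5.2}) now follows from (\ref{4.7}).
\end{proof}

\begin{remark}\label{rem5.2}\rm
1) Theorem \ref{theo3.2} also applies to the periodic graph obtained from $\IZ^d$, $d\ge3$, by giving the same length $n$ to all edges. It then places the discrete model at level $h$ between the cable models at levels $h-\rho\pm n^{-\beta}$, up to bounded factors, in boxes with at most $\exp(n^\delta)$ vertices. The constant function $n^{-\beta}$ is not in the Cameron-Martin space, so our method does not reach the critical point of these graphs.

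\medskip\noindent
2) We do not know whether $\theta(h_*)=0$ for the graphs (\ref{5.1}) when $\gamma\le\frac12$. The case $\gamma=0$ is the lattice $\IZ^3$, for which both this question and the equality of the exponents remain open. \hfill$\square$
\end{remark}

\end{document}
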